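\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{examp}{Example}
\newtheorem{myremark}{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FQ}{\mathbb{F}_Q}

\begin{document}

\title{The Additive Gain of Multi-Server Coded Caching\\ is Optimal in the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $L$ servers that deliver files over a linear network to $K$ users, each of which caches a fraction $\mu$ of the library. If any $L$ rows of the transfer matrix are independent, the scheme of Shariatpanahi, Motahari and Khalaj serves $L+K\mu$ users at a time, while the cut-set bound leaves room for the product of the two terms. We prove that on some of these networks the sum is the right order, even with arbitrary coded placement and nonlinear delivery. For Reed--Solomon networks of nearly full length, with $\mu$ fixed and $L=K^{o(1)}$, the optimal delay lies asymptotically between $(1-\mu)/(2\mu)$ and $(1-\mu)/\mu$. One server already attains the upper value, so all the others together gain at most a factor of two. When delivery is linear, the additive gain is optimal within a factor of $11$ for all $K$, $L$ and integer $K\mu$. The main tool is an entropy form of the finite-field Kakeya bound.
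\end{abstract}

\section{Introduction}\label{Sec_Intro}

Caches at the users allow one transmission to serve several different requests. Maddah-Ali and Niesen \cite{MAN} showed that a single server can serve $1+t$ users at a time, where $t=K\mu$ is the number of copies of the library that fit in the $K$ caches. Their delay is within a factor of about two of the optimum over all codes \cite{YMA}.

Shariatpanahi, Motahari and Khalaj \cite{SMK} asked what changes when $L$ servers reach the users through a network. In \emph{flexible} networks, which can be rerouted freely, they found that the caching and multiplexing gains multiply. In \emph{linear} networks, which apply a fixed transfer matrix, they combined caching with zero forcing and obtained the additive gain $L+t$. This scheme needs only that any $L$ rows of the matrix be independent, which we call the MDS property. It has become the basis of multi-antenna coded caching (see, e.g., \cite{NMA,LE,LBE}). The cut-set bound of \cite{SMK}, however, allows a gain of order $Lt$. The ratio between the two bounds is unbounded.

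Later converses for the additive gain restrict the code. Among one-shot linear schemes with uncoded placement, $L+t$ is optimal within a factor of two \cite{NMA}, and in fact exactly \cite{LBE}. For unrestricted codes, cut-set arguments are tight at very small memory \cite{SK}. In the other direction, Hachem, Niesen and Diggavi \cite{HND} showed that interference alignment makes the gains multiply, up to a constant, on generic time-varying wireless channels. It is therefore natural to suspect that the additive gain is an artifact of one-shot delivery, and that a better code would remove it on every MDS network.

In this paper, we show that this is not so. On Reed--Solomon networks of nearly full length with many users, no code obtains more than a factor of two from the additional servers. Thus the guarantee of \cite{SMK} is essentially the best one that the MDS property can give in this regime. To our knowledge, this is the first converse for arbitrary codes that matches the additive gain where the cut-set bound is off by an unbounded factor.

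The proof has two steps. First, whatever the servers send, the average user receives almost as much entropy as the best user. Second, any scheme with this property obeys a single-server converse. The first step is a Shannon-entropy version of the curve merger of Dvir and Wigderson \cite{DW}, which grew out of the solution of the finite-field Kakeya problem \cite{Dvir}. We follow its analysis by Dvir, Kopparty, Saraf and Sudan \cite{DKSS}, with unequal multiplicities as in \cite{DDL}. We pass from sets to entropies as Green and Ruzsa \cite{GR} did for lines. The second step uses several rounds of requests, as in \cite{MAN,GhR,YMA}, but it must work although different users observe different signals. Comparing entropies across users is also the idea behind aligned image sets \cite{DJ}. There the transmitter is uncertain about the channel, whereas here the servers know it exactly.

Two limits of the result should be stated at the outset. For unrestricted codes, the bounds match only when $\mu$ is at least of order $\log L/\log K$. For smaller caches we match them only under linear delivery. Also, the result concerns the worst MDS matrix. We make no claim about a uniformly random matrix over a very large field.

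We write $[K]=\{1,\dots,K\}$, and $\Fq$ is the field with $q$ elements. Vectors and matrices are in bold face, and $H(\cdot)$ denotes entropy. Logarithms are binary unless written $\ln$. For a set $S$ of indices, $W_S$ stands for $(W_i: i\in S)$.

Section \ref{Sec_Model} gives the model, and Section \ref{Sec_Main} states and discusses the results. Sections \ref{Sec_Balance} and \ref{Sec_Converse} carry out the two steps of the proof. Section \ref{Sec_Conclusions} concludes.

\section{Model and Assumptions}\label{Sec_Model}

We use the linear network model of \cite{SMK}. There are $L$ servers and $K$ users, with $2\le L\le K$. Every server holds the files $W_1,\dots,W_N$, which are independent and uniform on $F$ bits. As in \cite{SMK}, we assume $N\ge K$. In the placement phase, user $k$ stores an arbitrary function $Z_k$ of the files, of size at most $MF$ bits. We put
\[
\mu=M/N,\qquad t=K\mu .
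\]
In the delivery phase, user $k$ requests $W_{d_k}$. The servers send a block $\mathbf{X}\in\Fq^{L\times T_C}$, where $q=2^m$. This block is an arbitrary function of the files and the demands. User $k$ receives
\[
Y_k=\mathbf{h}_k^{\top}\mathbf{X}\in\Fq^{T_C},
\]
where $\mathbf{h}_k^{\top}$ is the $k$th row of the transfer matrix $\mathbf{H}$. It must recover $W_{d_k}$ from $Y_k$ and $Z_k$. The matrix $\mathbf{H}$ is fixed and known to everyone in both phases.

We measure the coding delay $T_C$ in units of $F/m$ time slots. A delay $T$ is \emph{achievable} if there are schemes with $F\to\infty$, $mT_C/F\le T$, and vanishing error probability for every demand vector. The infimum of the achievable delays is $T^*$. We use two further notions.

\begin{itemize}
\item \textbf{Reed--Solomon Networks}

These are the networks with
\[
\mathbf{h}_k=(1,\alpha_k,\dots,\alpha_k^{L-1})^{\top},\qquad k\in[K],
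\]
for distinct $\alpha_1,\dots,\alpha_K\in\Fq$. They have the MDS property. Let $\FQ$ be a subfield of $\Fq$ that contains all the $\alpha_k$, and define
\begin{equation}\label{Eq_eps}
\varepsilon=\frac{\log(LQ/K)}{\log Q}.
\end{equation}

\item \textbf{Linear Delivery}

A scheme has linear delivery if the files are vectors over $\Fq$ and, for every demand vector, $\mathbf{X}$ is an $\Fq$-linear function of the files. The block length, the placement and the decoders remain arbitrary.
\end{itemize}

\begin{myremark}\label{Rem_Q}
For every $K$, let $Q$ be the power of two with $K\le Q<2K$, and choose the $\alpha_k$ in $\FQ$. Then $\varepsilon\le\log(2L)/\log K$. The network field $\Fq$ may be any extension of $\FQ$, however large.
\end{myremark}

\section{Main Results: Review and Discussion}\label{Sec_Main}

We begin with the known bounds. The first server alone reaches every user, so the scheme of \cite{MAN} gives
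\begin{equation}\label{Eq_Single}
T^*\le\frac{1-\mu}{\mu}.
\end{equation}
For integer $t$, Theorem 4 of \cite{SMK} uses all the servers and achieves, with linear delivery,
\begin{equation}\label{Eq_Additive}
T_{\mathrm{add}}=\frac{K(1-\mu)}{\min(K,L+t)}.
\end{equation}
Its zero-forcing vectors exist by the MDS property, and its random coefficients may be drawn from an extension field. Lemma 1 of \cite{SMK} is the cut-set bound
\begin{equation}\label{Eq_Cut}
T^*\ge\max_{s\in[K]}\frac{1}{\min(s,L)}\left(s-\frac{sM}{\lfloor N/s\rfloor}\right).
\end{equation}
The choice $s=1$ gives $T^*\ge1-\mu$. The right side of (\ref{Eq_Cut}) never exceeds $\max\{1-\mu,\,1/(4L\mu)\}$.

Our first result replaces the product $L\mu$ by a sum.

\begin{thm}\label{Thm_Finite}
In every Reed--Solomon network,
\[
T^*\ge\frac{1-\mu}{11(\mu+\varepsilon)} .
\]
\end{thm}
\begin{proof}
The proof is given in Section \ref{Sec_Converse}.
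\end{proof}

In particular, once $\mu\ge\varepsilon$, a single server is within a factor of $22$ of the best code that uses all $L$ servers. With many users the constant improves.

\begin{thm}\label{Thm_Limit}
Fix $\mu\in(0,1)$, and consider a sequence of Reed--Solomon networks with $K\to\infty$ and $\varepsilon\to0$. Every limit point $\tau$ of $T^*$ satisfies
\begin{equation}\label{Eq_Limit}
\tau\left(1-e^{-1/\tau}\right)\ge1-\mu,
\end{equation}
and
\[
\frac{1-\mu}{2\mu}\le\tau\le\frac{1-\mu}{\mu}.
\]
\end{thm}
\begin{proof}
The proof is given in Section \ref{Sec_Converse}.
\end{proof}

By Remark \ref{Rem_Q}, such sequences exist whenever $L=K^{o(1)}$. Along them, $T_{\mathrm{add}}\to(1-\mu)/\mu$. Hence no delay guarantee that holds for all MDS matrices can improve on \cite{SMK} by more than a factor of two in this regime. This is the same factor as in the single-server result of \cite{YMA}.

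\begin{examp}[$L=100$, $\mu=1/100$]
Take the networks of Remark \ref{Rem_Q} and let $K\to\infty$. The cut-set bound (\ref{Eq_Cut}) equals $0.99$, and $T_{\mathrm{add}}$ tends to $99$. The earlier bounds are thus a factor of $100$ apart. Inequality (\ref{Eq_Limit}) gives $\tau>49.6$.
\end{examp}

When delivery is linear, $\varepsilon$ can be replaced by $L/K$. The additive gain is then order-optimal over the whole range of parameters.

\begin{thm}\label{Thm_Linear}
In every Reed--Solomon network, every delay $T$ that is achievable with linear delivery satisfies
\[
T\ge\frac{1}{11}\cdot\frac{K(1-\mu)}{\min(K,L+t)}.
\]
\end{thm}
\begin{proof}
The proof is given in Section \ref{Sec_Converse}.
\end{proof}

Unlike the converses in \cite{NMA,LBE}, Theorem \ref{Thm_Linear} allows coded placement and coding across any number of time slots. It places no condition on the points $\alpha_k$. For unrestricted codes some condition is necessary, as the next example shows. Its evaluation points are those used by Tamo, Ye and Barg \cite{TYB} to repair Reed--Solomon codes.

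\begin{examp}[$\mu=1/L$]\label{Examp_Galois}
Let $p_1,\dots,p_K\ge L$ be distinct primes that divide $m$, and let $\alpha_k$ have degree $p_k$ over $\mathbb{F}_2$. Then $T^*=1-\mu$, so the cut-set bound is tight. The scheme, whose delivery is linear only over $\mathbb{F}_2$, is described in Appendix B.
\end{examp}

\begin{cor}\label{Cor_Ranks}
Fix $L$ and let $\mu=1/L$. For every $K\ge L$, there are two MDS networks over the same field whose optimal delays have ratio at least $L/2-o(1)$ as $K\to\infty$.
\end{cor}
\begin{proof}
Take the networks of Remark \ref{Rem_Q} and Example \ref{Examp_Galois}, with $m$ a common multiple of $\log Q$ and the primes $p_k$. The first has $T^*\ge(L-1)/2-o(1)$ by Theorem \ref{Thm_Limit}. The second has $T^*=(L-1)/L$.
\end{proof}

Every set of users has the same rank in these two networks. Hence no formula in the cut ranks can determine the delay of a linear network within a constant factor. The arithmetic of the coefficients matters, as it does for the interference channel \cite{EO}.

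\section{Reed--Solomon Networks: Details}\label{Sec_Balance}

Run the delivery phase of a scheme on a finite list of demand vectors, with the same files and caches. Let $Y_k$ collect everything that user $k$ receives. We call the scheme \emph{$\delta$-balanced} if, for every such list and every $S\subseteq[N]$,
\begin{equation}\label{Eq_Balanced}
\frac1K\sum_{k=1}^K H(Y_k|W_S)\ge(1-\delta)\max_{k\in[K]}H(Y_k|W_S).
\end{equation}
In this section we show that every scheme on a Reed--Solomon network is $\varepsilon$-balanced.

A \emph{curve} in $\FQ^r$ is a polynomial $g(x)$ of degree less than $L$ with coefficients in $\FQ^r$. We start with a counting bound, which is a weighted form of the bound for curves in \cite{DKSS}.

\begin{lem}\label{Lem_Count}
Let $A\subseteq\FQ$ be nonempty, let $\beta\in\FQ$ and $0<c\le1$, and let $B_\alpha\subseteq\FQ^r$ for $\alpha\in A$. Suppose that for at least $cQ^r$ points $z\in\FQ^r$ there is a curve $g$ with $g(\beta)=z$ and $g(\alpha)\in B_\alpha$ for all $\alpha\in A$. Then
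\[
\sum_{\alpha\in A}\big(|A|\,|B_\alpha|\big)^{-1/r}\le L-1+\frac{|A|}{cQ}.
\]
\end{lem}
\begin{proof}
The proof is given in Appendix A.
\end{proof}

\begin{lem}\label{Lem_Entropy}
Let $p$ be a random curve in $\FQ^n$ with an arbitrary distribution, and write $H_\alpha=H(p(\alpha))$. If $H_\beta>0$, then for every nonempty $A\subseteq\FQ$,
\[
\sum_{\alpha\in A}Q^{-H_\alpha/H_\beta}\le L .
\]
\end{lem}
\begin{proof}
Fix $0<\eta<H_\beta/2$. Stack $\nu$ independent copies of $p$ to obtain a random curve $\bar p$ in $\FQ^{n\nu}$. Let $\mathcal{T}$ be the set of curves $g$ such that
\[
2^{-\nu(H_\alpha+\eta)}\le\Pr\{\bar p(\alpha)=g(\alpha)\}\le2^{-\nu(H_\alpha-\eta)}
\qquad\text{for all }\alpha\in\FQ .
\]
By the law of large numbers, $\Pr\{\bar p\in\mathcal{T}\}\ge1/2$ for large $\nu$. Therefore the sets $\mathcal{T}_\alpha=\{g(\alpha):g\in\mathcal{T}\}$ satisfy
\[
|\mathcal{T}_\alpha|\le2^{\nu(H_\alpha+\eta)},\qquad
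|\mathcal{T}_\beta|\ge\tfrac12\,2^{\nu(H_\beta-\eta)}.
\]

Put $r=\lfloor\nu(H_\beta-2\eta)/\log Q\rfloor$, and let $\Phi:\FQ^{n\nu}\to\FQ^r$ be a uniformly random affine map. Its values at distinct points are uniform and pairwise independent. The number of preimages in $\mathcal{T}_\beta$ of a given $z\in\FQ^r$ thus has mean $u=|\mathcal{T}_\beta|/Q^r\ge2^{\nu\eta-1}$ and variance at most $u$. By Chebyshev's inequality, it is zero with probability at most $1/u$. So there is a map $\Phi$ for which $\Phi(\mathcal{T}_\beta)$ covers at least a fraction $c=1-2^{1-\nu\eta}$ of $\FQ^r$.

For $g\in\mathcal{T}$, the composition $\Phi\circ g$ is a curve in $\FQ^r$. Lemma \ref{Lem_Count}, with $B_\alpha=\Phi(\mathcal{T}_\alpha)$, gives
\[
|A|^{-1/r}\sum_{\alpha\in A}2^{-\nu(H_\alpha+\eta)/r}\le L-1+\frac1c .
\]
Letting $\nu\to\infty$, we obtain $\sum_{\alpha\in A}Q^{-(H_\alpha+\eta)/(H_\beta-2\eta)}\le L$. It remains to let $\eta\to0$.
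\end{proof}

\begin{lem}\label{Lem_Balance}
In a Reed--Solomon network, every scheme is $\varepsilon$-balanced, and every scheme with linear delivery is $(L/K)$-balanced.
\end{lem}
\begin{proof}
Concatenate the transmit blocks of the list, and call the rows of the result $X_1,\dots,X_L$. Then $Y_k=p(\alpha_k)$, where $p(x)=\sum_lX_lx^{l-1}$.

\emph{Arbitrary schemes.} View the rows as vectors over $\FQ$, so that $p$ is a random curve. Condition on $W_S=w$, and write $H_k=H(Y_k|W_S=w)$. Let $j$ be any user with $H_j>0$. Jensen's inequality and Lemma \ref{Lem_Entropy} give
\[
K\,Q^{-\frac1K\sum_kH_k/H_j}\le\sum_kQ^{-H_k/H_j}\le L .
\]
Hence
\[
\frac1K\sum_kH_k\ge\frac{\log(K/L)}{\log Q}\,H_j=(1-\varepsilon)H_j .
\]
This also holds when $H_j=0$. Averaging over $w$ and maximizing over $j$ proves (\ref{Eq_Balanced}).

\emph{Linear delivery.} Given $W_S$, the vector $p(x)$ is a known vector plus $\mathbf{G}(x)$ times the vector of the remaining files. Here $\mathbf{G}(x)$ is a fixed matrix of polynomials of degree less than $L$. Thus $H(Y_k|W_S)=m\rho_k$, where $\rho_k$ is the rank of $\mathbf{G}(\alpha_k)$. Let $\rho=\max_k\rho_k$, and choose a $\rho\times\rho$ submatrix that is invertible at a point attaining the maximum. Its determinant is a nonzero polynomial of degree at most $(L-1)\rho$. At $\alpha_k$ the submatrix has corank at least $\rho-\rho_k$, so the determinant vanishes there to at least that order. Consequently $\sum_k(\rho-\rho_k)\le(L-1)\rho$, which implies (\ref{Eq_Balanced}) with $\delta=L/K$.
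\end{proof}

The logarithms in (\ref{Eq_eps}) cannot be removed from Lemma \ref{Lem_Balance}. The next example uses the repair polynomials of \cite{GW,DM}.

\begin{examp}[$K=Q=q=2^m$, $L=2^a<K$]
Let $V\subseteq\Fq$ be an $\mathbb{F}_2$-subspace of dimension $a$. The polynomial $\Lambda(x)=\prod_{v\in V}(x-v)$ is additive and has kernel $V$. For $u$ uniform on $\Fq$, the polynomial $p(x)=\Lambda(ux)/x$ has degree at most $L-1$. Its value at $0$ is a nonzero multiple of $u$ and has entropy $m$. Its value at any other point has entropy $m-a$. The ratio of the average entropy to the maximum is therefore $1-(1-1/K)\varepsilon$.
\end{examp}

\section{Converse Bounds: Details}\label{Sec_Converse}

This section uses the network only through (\ref{Eq_Balanced}). Entropies are measured in units of $F$ bits, and $o(1)$ denotes a term from Fano's inequality that vanishes as $F\to\infty$.

Both arguments below use $s$ disjoint \emph{blocks} $V_1,\dots,V_s$, each consisting of $n=\lfloor N/s\rfloor$ files. The blocks are independent and have entropy $n$. In $n$ rounds of delivery a user can request a whole block, and it receives entropy at most $nT$.

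\begin{lem}\label{Lem_Finite}
If the delay $T$ is achieved by $\delta$-balanced schemes and $\delta\ge1/K$, then
\[
T\ge\frac{1-\mu}{11(\mu+\delta)}.
\]
\end{lem}
\begin{proof}
Let $1\le s\le K$. Choose disjoint groups $G_1,\dots,G_s$ of $\lfloor K/s\rfloor$ users each. Run $n$ rounds in which the users of $G_a$ request the files of $V_a$. Any remaining users make arbitrary requests. For $S\subseteq[s]$ and $a\in[s]$, define
\[
f_S(k)=H(Y_k|V_S),\qquad b_S=\max_{k\in[K]}f_S(k),\qquad
u_S(a)=\frac1{|G_a|}\sum_{k\in G_a}\big(b_S-f_S(k)\big).
\]
We have $0\le b_S\le nT$. By (\ref{Eq_Balanced}),
\begin{equation}\label{Eq_Dips}
\sum_{a\in S}u_S(a)\le\theta nT,\qquad\text{where }\theta=\frac{\delta K}{\lfloor K/s\rfloor}.
\end{equation}

A user $k\in G_a$ decodes $V_a$ from $Y_k$ and $Z_k$, so $H(V_a|Y_k)\le M+o(1)$. For $a\notin S$ it follows that
\[
f_S(k)-f_{S\cup\{a\}}(k)=I(V_a;Y_k|V_S)\ge n-M-o(1).
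\]
Averaging over $k\in G_a$ gives
\begin{equation}\label{Eq_Step}
b_S-b_{S\cup\{a\}}+u_{S\cup\{a\}}(a)\ge n-M-o(1).
\end{equation}

Let $\bar b_i$ be the average of $b_S$ over the sets of size $i$. Average (\ref{Eq_Step}) over all pairs $(S,a)$ with $|S|=i-1$ and $a\notin S$. Then $S\cup\{a\}$ is a uniform set of size $i$, and $a$ is a uniform element of it. By (\ref{Eq_Dips}),
\[
\bar b_{i-1}-\bar b_i+\frac{\theta nT}{i}\ge n-M-o(1).
\]
Multiply by $i$ and sum over $i\in[s]$. Since $\sum_{i=1}^si(\bar b_{i-1}-\bar b_i)\le\sum_{i=0}^{s-1}\bar b_i\le snT$, letting $F\to\infty$ yields
\begin{equation}\label{Eq_General_s}
T\ge\frac{s+1}{2}\cdot\frac{1-M/n}{1+\theta}.
\end{equation}

It remains to choose $s$. Put $\sigma=\mu+\delta$. If $\sigma>1/3$, the lemma follows from $T\ge1-\mu$. Otherwise take $s=\lfloor1/(3\sigma)\rfloor\ge1$. Since $\delta\ge1/K$, we have $N/s\ge K/s\ge3$. As $\lfloor x\rfloor\ge3x/4$ for $x\ge3$,
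\[
\frac Mn+\theta\le\frac43\,s\sigma\le\frac49 .
\]
Hence $(1-M/n)/(1+\theta)\ge1-M/n-\theta\ge5/9$. Also $s+1>1/(3\sigma)$. Thus (\ref{Eq_General_s}) gives $T\ge5/(54\sigma)>1/(11\sigma)$.
\end{proof}

\noindent\textbf{Proof of Theorems \ref{Thm_Finite} and \ref{Thm_Linear}:} Put $x=LQ/K\ge2$. Then $x^K\ge2^{K-1}x\ge Kx\ge Q$, which shows that $\varepsilon\ge1/K$. Theorem \ref{Thm_Finite} now follows from Lemmas \ref{Lem_Balance} and \ref{Lem_Finite} with $\delta=\varepsilon$. For linear delivery, the same lemmas with $\delta=L/K$ give $T\ge K(1-\mu)/(11(L+t))$. Together with $T\ge1-\mu$, this proves Theorem \ref{Thm_Linear}. \hfill$\square$

\medskip
We now turn to Theorem \ref{Thm_Limit}. Here each user requests all the blocks, in an order that depends on the user. Balance will show that a user's signal reveals hardly more about its own next block than about a random one.

\medskip
\noindent\textbf{Demand Schedule:} Fix integers $1\le J<s$, and assume $K\ge s!$. For each permutation $\pi$ of $[s]$, choose a group $G_\pi$ of $\lfloor K/s!\rfloor$ users, with the groups disjoint. Run $s$ stages of $n$ rounds each. In stage $j$, the users of $G_\pi$ request the files of $V_{\pi(j)}$. Let $Y_k^j$ collect what user $k$ receives in stages $1,\dots,j$, so that $H(Y_k^j)\le jnT$.

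Write $V_{\pi(<i)}$ for $(V_{\pi(1)},\dots,V_{\pi(i-1)})$. For \emph{every} user $k$ and every permutation $\pi$, define
\[
\gamma_{j,i}(k,\pi)=I\big(V_{\pi(i)};Y_k^j\,\big|\,V_{\pi(<i)}\big).
\]
Let $\gamma_j$ be the average of $\gamma_{j,j}(k,\pi)$ over all pairs $(k,\pi)$. Put $\Gamma_j=\gamma_1+\dots+\gamma_j$ and $\Gamma_0=0$.

\medskip
\noindent\textbf{Cache Constraint:} Let $k\in G_\pi$. This user decodes $V_{\pi(j)}$ from $Y_k^j$ and $Z_k$. Therefore
\begin{align*}
H(Z_k|Y_k^{j-1},V_{\pi(<j)})&\ge H(Z_k|Y_k^{j},V_{\pi(<j)})\\
&=I(Z_k;V_{\pi(j)}|Y_k^j,V_{\pi(<j)})+H(Z_k|Y_k^j,V_{\pi(<j+1)})\\
&\ge n-\gamma_{j,j}(k,\pi)-o(1)+H(Z_k|Y_k^j,V_{\pi(<j+1)}).
\end{align*}
Summing over $j\le J$, we get
\begin{equation}\label{Eq_Cache}
M\ge Jn-\sum_{j=1}^J\gamma_{j,j}(k,\pi)-o(1)\qquad\text{for }k\in G_\pi .
\end{equation}

Put $\kappa=\varepsilon K/\lfloor K/s!\rfloor$. Fix $j$ and $S\subseteq[s]$, and let $b=\max_kH(Y_k^j|V_S)\le snT$. By Lemma \ref{Lem_Balance}, the averages of $H(Y_k^j|V_S)$ over $G_\pi$ and over $[K]$ both lie in $[b-\kappa snT,\,b]$. Now $\gamma_{j,j}(k,\pi)$ is a difference of two such entropies. Its averages over $G_\pi$ and over $[K]$ therefore differ by at most $2\kappa snT$. Averaging (\ref{Eq_Cache}) over $k\in G_\pi$ and then over $\pi$ gives
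\begin{equation}\label{Eq_Cache_Avg}
M\ge Jn-\Gamma_J-2\kappa s^2nT-o(1).
\end{equation}

\noindent\textbf{Delay Constraint:} By the chain rule, for all $k$ and $\pi$,
\[
\sum_{i=1}^s\gamma_{j,i}(k,\pi)\le H(Y_k^j)\le jnT .
\]
If $i\le j$, then $\gamma_{j,i}(k,\pi)\ge\gamma_{i,i}(k,\pi)$, because $Y_k^j$ contains $Y_k^i$. If $i>j$, the independence of the blocks gives
\[
\gamma_{j,i}(k,\pi)\ge I\big(V_{\pi(i)};Y_k^j\,\big|\,V_{\pi(<j)}\big),
\]
and the right side has average $\gamma_j$ over $(k,\pi)$. Hence $\Gamma_j+(s-j)\gamma_j\le jnT$. For $j\le J$, substitute $\gamma_j=\Gamma_j-\Gamma_{j-1}$ and divide by $(s-j)(s-j+1)$:
\[
\frac{\Gamma_j}{s-j}-\frac{\Gamma_{j-1}}{s-j+1}\le\frac{jnT}{(s-j)(s-j+1)}.
\]
The left side telescopes, so
\begin{equation}\label{Eq_Gamma}
\Gamma_J\le(s-J)\,nT\sum_{j=1}^J\frac{j}{(s-j)(s-j+1)}.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{Thm_Limit}:} Combine (\ref{Eq_Cache_Avg}) and (\ref{Eq_Gamma}), divide by $sn$, and let $F\to\infty$ and $T\to T^*$. This gives
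\[
\frac{M}{sn}\ge\frac Js-T^*\left[\Big(1-\frac Js\Big)\sum_{j=1}^J\frac{j}{(s-j)(s-j+1)}+2\kappa s\right].
\]
Keep $s$ and $J$ fixed, and pass to a subsequence of networks along which $T^*\to\tau$. Then $\kappa\to0$ and $M/(sn)\to\mu$. By (\ref{Eq_Single}) and (\ref{Eq_Cut}), we have $1-\mu\le\tau\le(1-\mu)/\mu$.

Next let $s\to\infty$ with $J/s\to x\in(0,1)$. The sum tends to
\[
\int_0^x\frac{y\,dy}{(1-y)^2}=\frac{x}{1-x}+\ln(1-x).
\]
Therefore
\[
\mu\ge x-\tau\big(x+(1-x)\ln(1-x)\big).
\]
At $x=1-e^{-1/\tau}$, the right side equals $1-\tau(1-e^{-1/\tau})$. This proves (\ref{Eq_Limit}).

Finally, $1-e^{-u}\le2u/(2+u)$ for all $u\ge0$. With $u=1/\tau$, inequality (\ref{Eq_Limit}) yields $1-\mu\le2\tau/(2\tau+1)$. This is the bound $\tau\ge(1-\mu)/(2\mu)$. \hfill$\square$

\section{Conclusions}\label{Sec_Conclusions}

We have shown that the additive gain of multi-server coded caching is a true limit on some MDS networks. On Reed--Solomon networks of nearly full length, the Kakeya bound forces the users to receive nearly equal entropies. With many users, no code then gains more than a factor of two from $K^{o(1)}$ servers. Other matrices with the same cut ranks attain the cut-set bound, so ranks alone do not determine the delay. Under linear delivery, the additive gain is order-optimal on every Reed--Solomon network. Whether some MDS network forces it on all codes when $\mu$ is much smaller than $\log L/\log K$ remains open.

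\section*{Appendix A: Proof of Lemma \ref{Lem_Count}}

For a polynomial $P$ in $r$ variables, the Hasse derivative $P^{(\mathbf{i})}(z)$ is the coefficient of $y^{\mathbf{i}}$ in $P(z+y)$. The multiplicity $\mathrm{mult}(P,z)$ is the least $|\mathbf{i}|=i_1+\dots+i_r$ with $P^{(\mathbf{i})}(z)\ne0$. We use the following facts from \cite[Sec.~2]{DKSS}.
\begin{enumerate}
\item[(a)] $\mathrm{mult}(P^{(\mathbf{i})},z)\ge\mathrm{mult}(P,z)-|\mathbf{i}|$.
\item[(b)] For a curve $g$, $\mathrm{mult}(P\circ g,\alpha)\ge\mathrm{mult}(P,g(\alpha))$.
\item[(c)] If $P\ne0$ has degree at most $d$, then $\sum_{z\in\FQ^r}\mathrm{mult}(P,z)\le dQ^{r-1}$.
\end{enumerate}

Suppose that the lemma fails. Then we can choose numbers $0<\lambda_\alpha<(|A|\,|B_\alpha|)^{-1/r}$ with
\begin{equation}\label{Eq_Lambda}
\sum_{\alpha\in A}\lambda_\alpha>L-1+\frac{|A|}{cQ}.
\end{equation}
Let $d$ be a large integer, and put $m_\alpha=\lceil\lambda_\alpha d\rceil$. Requiring multiplicity at least $m_\alpha$ at every point of $B_\alpha$, for all $\alpha$, imposes at most
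\[
\sum_{\alpha\in A}|B_\alpha|\binom{m_\alpha+r-1}{r}=\Big(\sum_{\alpha\in A}|B_\alpha|\lambda_\alpha^r+o(1)\Big)\frac{d^r}{r!}
\]
homogeneous linear conditions, where $o(1)$ refers to $d\to\infty$. Since $\sum_\alpha|B_\alpha|\lambda_\alpha^r<1$, this is less than $\binom{d+r}{r}$ for large $d$. So a nonzero polynomial $P$ of degree at most $d$ meets all the conditions.

Take a point $z$ and a curve $g$ as in the lemma, and let $|\mathbf{i}|\le d/(cQ)$. The univariate polynomial $P^{(\mathbf{i})}\circ g$ has degree at most $(L-1)d$. By (a), (b) and (\ref{Eq_Lambda}), its multiplicities at the points of $A$ add up to at least
\[
\sum_{\alpha\in A}\Big(\lambda_\alpha d-\frac{d}{cQ}\Big)>(L-1)d .
\]
It is therefore the zero polynomial. Evaluating it at $\beta$ gives $P^{(\mathbf{i})}(z)=0$.

We conclude that $\mathrm{mult}(P,z)>d/(cQ)$ for at least $cQ^r$ points $z$. The multiplicities of $P$ then add up to more than $dQ^{r-1}$, which contradicts (c). \hfill$\square$

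\section*{Appendix B: Details of Example \ref{Examp_Galois}}

By the Chinese remainder theorem, for each $j$ there is an integer $e_j>0$ with $e_j\equiv1\pmod{p_j}$ and $e_j\equiv0\pmod{p_k}$ for all $k\ne j$. The automorphism $\sigma_j(z)=z^{2^{e_j}}$ of $\Fq$ fixes $\alpha_k$ for $k\ne j$. The orbit of $\alpha_j$ under $\sigma_j$ has $p_j\ge L$ elements. We describe the scheme for files of $L$ symbols, and repeat it for longer files.

\medskip
\noindent\textbf{Cache Placement Strategy:} Regard each file as a polynomial $W_n(x)\in\Fq[x]$ of degree less than $L$. User $k$ stores $W_n(\alpha_k)$ for all $n\in[N]$. Thus $\mu=1/L$.

\medskip
\noindent\textbf{Content Delivery Strategy:} In slot $i=1,\dots,L-1$, server $l$ sends the coefficient of $x^{l-1}$ in $\sum_{j=1}^K\sigma_j^iW_{d_j}$, where $\sigma_j$ acts on the coefficients.

\medskip
\noindent\textbf{Correctness Proof:} In slot $i$, user $k$ receives
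\[
\sigma_k^i\big(W_{d_k}(\sigma_k^{-i}\alpha_k)\big)+\sum_{j\ne k}\sigma_j^i\big(W_{d_j}(\alpha_k)\big).
\]
It computes the sum over $j\ne k$ from its cache and removes it. Together with the cached value, it then knows $W_{d_k}$ at the $L$ distinct points $\sigma_k^{-i}\alpha_k$, $0\le i<L$. It recovers the file by interpolation. The delay is $(L-1)/L=1-\mu$, which meets (\ref{Eq_Cut}).

\end{document}
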